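# Optimal confidence sets for the edges of an image under unknown blur

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct confidence sets for the edges of a piecewise smooth image in dimension $d\ge2$ which is observed with blur and noise. The number and topology of the edges are unknown. So is the blur, which may be any elliptic classical pseudo-differential operator whose order lies in a given bounded range. In particular, the point-spread function may be asymmetric and may vary over the image. The sets have uniform coverage, and in the white noise model they contract at the minimax rate in Hausdorff distance. We determine this rate exactly, including logarithmic factors. The lower bound holds even when the blur is given, so that not knowing the blur costs only a constant factor. The same holds for pixel data whenever the rate exceeds the pixel size. The method applies Richardson extrapolation to wavelet coefficients across scales and never estimates the point-spread function.

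## 1. Introduction

The edges of an image, that is, the curves or surfaces across which its intensity jumps, are often what one wants to measure. For images degraded by noise alone, their estimation is well understood. See Korostelev and Tsybakov [12] for the minimax theory and Qiu [17] for methods.

Less is known about confidence statements. Hall and Rau [9] derived asymptotic bands for a fault line in the plane. Bengs, Eulert and Holzmann [2] used rotated difference kernels to obtain bands for a single edge which is the graph of a $C^2$ function. They close with three open problems: to combine confidence sets with edge detection at a near optimal rate, to pass to higher dimensions, and to treat blurred images.

Under a known blur, confidence bands are available for smooth functions [3, 16]. The location of a jump of a univariate function was studied by Neumann [15] and by Goldenshluger, Tsybakov and Zeevi [6], who showed that the rate depends on the smoothness away from the jump. In several dimensions, Candès and Donoho [4] reconstruct images with edges from Radon data under $L^2$ loss. Goldenshluger and Zeevi [7] give upper bounds for recovering a convex boundary under a known blur. They predict that the optimal rate depends on the smoothness of the intensity, and leave this open.

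In practice the blur is seldom known. Hall and Qiu [8] use edges to fit a parametric point-spread function, while Kang and Qiu [11] and Qiu and Kang [18] give methods for jump detection and deblurring which avoid a parametric model. Sarkar and Baichoo [19] recover a single junction of rays under an unknown blur. To our knowledge, neither the minimax rate for a smooth edge nor a confidence set for it has been obtained for blurred images in dimension $d\ge2$, even when the blur is known.

We address the three problems of [2] together, and we do so for an unknown blur. Suppose that the edges have Hölder smoothness $\gamma>1$, that the intensity has smoothness $s>0$ away from them, that the blur damps frequency $\xi$ like $|\xi|^{-\beta}$, and that the noise level is $\varepsilon$. We show that the minimax rate in Hausdorff distance is

$$
\delta_\varepsilon(\beta)\asymp\begin{cases}\{\varepsilon^2\ln(1/\varepsilon)\}^{1/\kappa},&\beta\ne1/2,\\ \varepsilon^{2/\kappa},&\beta=1/2,\end{cases}
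\qquad
\kappa=\frac{d-1}{\gamma}+\min\Big\{1+2\beta,\ 2+\frac{2\beta-1}{\min(\gamma,s+1)}\Big\}. \tag{1}
$$

A single confidence set, which uses neither the blur nor its order $\beta$, covers all edges and attains this rate. For smooth edges, (1) confirms the dependence on $s$ predicted in [7].

The construction rests on a scaling property. At a point of an edge, the wavelet coefficient of the blurred image at scale $b$ expands in the powers $b^\beta,b^{\beta+1},\dots$. The unknown blur, the curvature and the variation of the intensity affect only the coefficients of this expansion. Moving off the edge by a small distance $h$ creates a term of a new type, proportional to $hb^{\beta-1}$. A fixed number of scales suffices to eliminate the former terms and retain the latter.

Several ingredients have predecessors. Band-limited probes, and a pilot step followed by a search for zeros, are used in [6]. Reading the order of a singularity from the decay of wavelet coefficients is classical; see Mallat and Hwang [14]. Algebraic elimination of expansion terms underlies the reconstruction from univariate Fourier data by Eckhoff [5] and Batenkov [1].

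Section 2 describes the model and the confidence set, and Section 3 states the results. Examples follow in Section 4 and a discussion in Section 5. Section 6 contains the proofs.

We write $\langle f,g\rangle=\int fg$ and $\mathcal Fg(\xi)=\int g(x)e^{-\mathrm ix\cdot\xi}dx$, and call the support of $\mathcal Fg$ the spectrum of $g$. The space $C^s$ consists of the bounded functions with bounded derivatives up to order $\lceil s\rceil-1$, those of top order being Hölder continuous with exponent $s+1-\lceil s\rceil$. For a function $\chi$ on $\mathbb R^d$ we put $\chi_{b,x}(u)=b^{-d}\chi\{(u-x)/b\}$. A number is dyadic if it is an integer power of two.

## 2. Model and notation

Let $W$ be Gaussian white noise on $[0,1]^d$. We observe

$$
Y(g)=\langle Af,g\rangle+\varepsilon W(g),\qquad g\in\mathcal V_n, \tag{2}
$$

where $f$ is the image and $A$ the blur. For $n=\infty$ we take $\mathcal V_n=L^2([0,1]^d)$, which gives the white noise model. For finite $n$ we take the functions which are constant on each of the $n^d$ pixels of side $1/n$. Then (2) amounts to observing the pixel averages of $Af$ with independent $\mathcal N(0,\sigma^2)$ errors, where $\varepsilon=\sigma n^{-d/2}$. We extend $Y$ linearly to complex $g$.

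The image and its set of edges are

$$
f=m+\tau\mathbf 1_{\{\Phi>0\}},\qquad \Gamma=\{x\in[0,1]^d:\Phi(x)=0\}. \tag{3}
$$

Here $m$ is the background and $\tau$ the jump height. The set $\Gamma$ may be empty or have several components of any topology. The boundary fragment of [2] is the case where $\Gamma$ is a graph.

A point source at $u$ is spread with a point-spread function $k(u,\cdot)$, so that $Af(x)=\int k(u,x-u)f(u)\,du$. We specify $A$ through the characteristic function $a(u,\cdot)$ of $k(u,\cdot)$, called its symbol:

$$
\langle Af,g\rangle=\langle f,\mathrm{Op}(a)g\rangle,\qquad \mathrm{Op}(a)g(u)=(2\pi)^{-d}\int a(u,\xi)\,\mathcal Fg(\xi)\,e^{\mathrm iu\cdot\xi}\,d\xi. \tag{4}
$$

We fix closed cubes $I\subset I^+\subset(0,1)^d$, with $I$ in the interior of $I^+$, and seek a confidence set for $\Gamma\cap I$. The procedure uses $\varepsilon$, the smoothness indices $\gamma>1$ and $s>0$, and an upper bound $B$ for $\beta$. It has five tuning constants $L,C_0,C_*,N_*$ and $\Lambda\ge2$. Put

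$$
r=\min(\gamma,s+1),\quad K=\lceil r-1\rceil,\quad \zeta=\max(\varepsilon^2,1/n),\quad b_0=\varepsilon^{1/\{d(B+s+2)\}},
$$

and let $w_0$ be the largest dyadic number with $w_0^\gamma\le b_0^{1/2}$.

**Probes.** Take smooth functions $\rho_1,\rho_2\ge0$ on $\mathbb R$, where $\rho_1\not\equiv0$ has compact support in $(1/2,2)$ and $\rho_2$ is positive exactly on $(0,\infty)$. For $i\in\{1,\dots,d\}$ define $\chi^{(i)}$ by $\mathcal F\chi^{(i)}(\xi)=\rho_1(|\xi|)\rho_2(\xi_i)$.

Probes are mapped into $\mathcal V_n$ as follows. Suppose that $n<\infty$ and that $g$ has spectrum in $\{|\xi|\le n\}$. Define $g^\sharp$ by

$$
\mathcal Fg^\sharp(\xi)=\mathcal Fg(\xi)\prod_{j=1}^d\frac{\xi_j/(2n)}{\sin\{\xi_j/(2n)\}}.
$$

Extend the pixel grid to $\mathbb R^d$, and let $\Pi_0g$ take on each pixel the value of $g^\sharp$ at its centre. For $n=\infty$ let $\Pi_0g=g$. In both cases put $\Pi g=\mathbf 1_{[0,1]^d}\Pi_0g$.

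**Pilot step.** On the grid $\mathcal Z=\zeta\mathbb Z^d\cap I^+$ compute $U(x)=\max_i|Y(\Pi\chi^{(i)}_{b_0,x})|$. With $U^*=\max_{\mathcal Z}U$, set

$$
\hat\beta=\frac{\ln U^*}{\ln b_0},\qquad \hat\Gamma_0=\{x\in\mathcal Z:U(x)\ge b_0^{s/2}U^*\}.
$$

**Candidates.** A candidate $(z,i,P,\beta')$ consists of

- a point $z\in\mathcal Z$ whose cell $z+[-\zeta/2,\zeta/2]^d$ meets $I$;
- a coordinate $i\in\{1,\dots,d\}$;
- a polynomial $P$ on $\mathbb R^{d-1}$ of degree less than $\gamma$, with $P(0)=0$ and coefficients in $\zeta\mathbb Z\cap[-L,L]$;
- an order $\beta'\in\zeta\mathbb Z\cap[0,B]$.

It describes the surface patch $p(t)=z+(t,P(t))$, where $P(t)$ is inserted as the $i$th coordinate.

**Test functions.** On functions of the scale $b$, let $TG(b)=G(2b)$, and define the Richardson filter

$$
\mathsf R_{\beta'}=\prod_{k=0}^{K-1}(T-2^{\beta'+k}). \tag{5}
$$

It multiplies $b^x$ by $\varpi_{\beta'}(x)=\prod_{k<K}(2^x-2^{\beta'+k})$, and hence annihilates $b^{\beta'},\dots,b^{\beta'+K-1}$.

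For each dyadic $w\le w_0$ with $\delta:=w^\gamma\ge\zeta$, let $S_w$ be the set of dyadic numbers in $[\Lambda\delta,\delta^{1/r}]$. Divide $[-w,w]^{d-1}$ into $N_*^{d-1}$ congruent cubes $Q$. For $j\in\{0,\dots,K\}$ put

$$
\Psi_{w,Q,j}=\frac1J\sum_{b\in S_w}\frac{b^{\beta'}}{|Q|}\int_QT^j\mathsf R_{\beta'}\chi^{(i)}_{b,p(t)}\,dt,\qquad J=\sum_{b\in S_w}b^{2\beta'-1}. \tag{6}
$$

Let $\mathcal T$ consist of these functions, for all candidates, together with the pilot probes. For a level $\alpha$, set $q=\{2\ln(4|\mathcal T|/\alpha)\}^{1/2}$.

**The confidence set.** A candidate is accepted if

- (T1) $|\beta'-\hat\beta|\le C_0/\ln(1/\varepsilon)$;
- (T2) $\operatorname{dist}(p(t),\hat\Gamma_0)\le C_0w_0^\gamma$ for all $t\in\zeta\mathbb Z^{d-1}\cap[-2w_0,2w_0]^{d-1}$;
- (T3) $|Y(\Pi\Psi_{w,Q,j})|\le C_*w^\gamma+\varepsilon q\|\Pi\Psi_{w,Q,j}\|_2$ for all $w,Q,j$.

The set $\hat{\mathcal C}$ is the union of the cells of the accepted candidates, intersected with $I$.

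**Remark 1.** Since $\zeta\ge\varepsilon^2$, we have $|\mathcal T|\le\varepsilon^{-C}$. Thus $\hat{\mathcal C}$ is computed from polynomially many linear statistics, and $q=O\{\ln(1/\varepsilon)^{1/2}\}$ for $\alpha\ge\varepsilon$.

## 3. Asymptotic theory

We fix constants $M$ and $M_0,M_1,\dots$.

**Assumption 1 (Resolution).** We have $\varepsilon^{-1/d}\le n\le\infty$.

**Assumption 2 (Image).** In (3), $m,\tau\in C^s(\mathbb R^d)$ are supported in $[-1,2]^d$, and $\Phi\in C^\gamma(\mathbb R^d)$. All three norms are at most $M$. On $\Gamma$ we have $|\nabla\Phi|\ge1/M$ and $|\tau|\ge1/M$. We denote this class of images by $\mathcal G(\gamma,s)$.

**Assumption 3 (Blur).** The symbol $a$ is smooth and satisfies $a(u,-\xi)=\overline{a(u,\xi)}$. For some $\beta\in[0,B]$ there are functions $a_j(u,\xi)$, smooth for $\xi\ne0$ and positively homogeneous of degree $-\beta-j$ in $\xi$, with the following properties. First, $|a_0(u,\xi)|\ge1/M_0$ for $|\xi|=1$. Second, for all $N\ge0$ and all multi-indices $\mu,\mu'$,

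$$
\Big|\partial_u^\mu\partial_\xi^{\mu'}\Big(a-\sum_{j<N}a_j\Big)(u,\xi)\Big|\le M_{N+|\mu|+|\mu'|}(1+|\xi|)^{-\beta-N-|\mu'|}, \tag{7}
$$

where $|\xi|\ge1$ is required if $N\ge1$. We denote this class of operators by $\mathcal A_\beta$.

**Remark 2 (Assumptions).** Assumption 1 holds for fixed $\sigma$ and large $n$. Assumption 3 says that $A$ is an elliptic classical pseudo-differential operator of order $-\beta$. The class $\mathcal A_\beta$ is infinite-dimensional, and no symmetry or translation invariance is imposed. Only finitely many $M_j$ enter the constants below.

We define the rate $\delta_\varepsilon(\beta)$ as the solution $\delta\in(0,e^{-\gamma})$ of

$$
\mathcal E_\beta(\delta):=\delta^{2+(d-1)/\gamma}\int_\delta^{\delta^{1/r}}b^{2\beta-2}\,db=\varepsilon^2\ln(1/\varepsilon). \tag{8}
$$

It is unique for small $\varepsilon$; see Section 6.1. Evaluating the integral for fixed $\beta$ gives (1).

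**Theorem 1.** *There are tuning constants and $C,\varepsilon_0>0$, depending only on $d,\gamma,s,B,M,(M_j)$, the cubes $I,I^+$ and $\rho_1,\rho_2$, such that the following holds. Let $\varepsilon\le\varepsilon_0$ and $\alpha\in[\varepsilon,1)$, and let Assumptions 1–3 be satisfied. Then with probability at least $1-\alpha$, simultaneously:*

1. *$\Gamma\cap I\subset\hat{\mathcal C}$.*
2. *If $\Gamma\cap I\ne\emptyset$, then $\operatorname{dist}(z,\Gamma)\le C\max\{\delta_\varepsilon(\beta),1/n\}$ for every $z\in\hat{\mathcal C}$.*
3. *If $\Gamma=\emptyset$ and $\beta+s\ge B+C/\ln(1/\varepsilon)$, then $\hat{\mathcal C}=\emptyset$.*

**Remark 3 (Detection).** Parts 1 and 2 say that every edge in $I$ is found and that no spurious one is reported next to the true ones. Part 3 covers images without edges. Its condition reflects that an additional blur of order exceeding $s$ turns an edge into a $C^s$ function, so that the two can then no longer be told apart.

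**Remark 4 (Adaptation).** Coverage is uniform over all orders $\beta\in[0,B]$, while the width is that of the true order. This contrasts with unknown smoothness, to which honest intervals cannot adapt [13].

For the lower bound we use the loss

$$
\ell(\mathcal C,\Gamma)=\max\Big\{\sup_{y\in\Gamma\cap I}\operatorname{dist}(y,\mathcal C),\ \sup_{z\in\mathcal C}\operatorname{dist}(z,\Gamma)\Big\},
$$

which is the Hausdorff distance if $\Gamma\subset I$. In Theorems 2 and 3, suprema are over images with $\Gamma\cap I\neq\emptyset$, and infima are over all set estimators in the white noise model. The bounds therefore hold for pixel data as well.

**Theorem 2.** *Let $M$ be sufficiently large. For every $\beta\in[0,B]$ and every $A\in\mathcal A_\beta$ there is $c>0$ such that*

$$
\lim_{\varepsilon\to0}\ \inf_{\tilde{\mathcal C}}\ \sup_{f\in\mathcal G(\gamma,s)}\Pr\{\ell(\tilde{\mathcal C},\Gamma)\ge c\,\delta_\varepsilon(\beta)\}=1,
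$$

*where the estimator may depend on $A$.*

**Remark 5 (Optimality).** Hence $\delta_\varepsilon(\beta)$ is the minimax rate for estimation and the optimal width of confidence sets, whether or not $A$ is known. For pixel data with fixed $\sigma$, the bounds match whenever $\kappa\ge d$. In the plane this means $2\beta+1/\gamma\ge1$, which includes every $\beta\ge1/2$. Formally setting $d=1$ and $r=s+1$ in (1) returns the powers of $\varepsilon$ found in [6].

The last result shows that two features of Theorem 1 cannot simply be dropped: the expansion of the symbol, and the knowledge of $(\gamma,s)$. Let $\mathcal A_\beta^0$ be the class of convolutions whose symbols satisfy $|a(\xi)|\ge(1+|\xi|)^{-\beta}/M_0$, and satisfy (7) only for $N=0$.

**Theorem 3.** *Let $M$ and the $M_j$ be sufficiently large. In each of the following statements there is $c>0$ such that the bound holds for all small $\varepsilon$.*

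1. *For every $\beta\in[0,B]$,*
$$
\inf_{\tilde{\mathcal C}}\ \sup_{A\in\mathcal A^0_\beta,\ f\in\mathcal G(\gamma,s)}\Pr\{\ell(\tilde{\mathcal C},\Gamma)\ge c\,\varepsilon^{2/(2\beta+1)}\}\ge1/4.
$$
2. *Let $A\in\mathcal A_\beta$ be known, with $\beta>1/2$. Let $s+1<\gamma<\gamma_1$ and $s<s_1$. With $\kappa$ the exponent in (1) for $(\gamma,s)$,*
$$
\inf_{\tilde{\mathcal C}}\ \sup_{f\in\mathcal G(\gamma_1,s)\cup\mathcal G(\gamma,s_1)}\Pr\{\ell(\tilde{\mathcal C},\Gamma)\ge c\,\varepsilon^{2/\kappa}\}\ge1/4.
$$

The bound in part 1 is polynomially slower than (1) if $(2\beta-1)(1-1/r)>(d-1)/\gamma$. In part 2, each of the two classes has an exponent smaller than $\kappa$. So no estimator, and a fortiori no confidence set, can adapt to both smoothness indices without a polynomial loss.

## 4. Examples

Assumption 3 covers the Matérn family

$$
a(u,\xi)=\{1+\xi^\top\Sigma(u)\xi\}^{-\beta/2},
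$$

where $\Sigma$ is an unknown field of uniformly positive definite matrices with bounded derivatives of all orders. The order $\beta=0$ means no blur, $\beta=2$ gives the Laplace kernel, and $\beta=d+1$ gives the kernel $e^{-|x|}$. One may also skew the kernel by adding a term $\mathrm iv(u)\cdot\xi$ inside the braces, multiply it by an unknown smooth gain bounded away from zero, or add an arbitrary Schwartz function as a halo.

The table shows the width given by Theorem 1 for pixel data with fixed $\sigma$ and the smoothness $\gamma=s=2$ assumed in [2]. All entries below the first row are optimal.

| Order of the blur | $d=2$ | $d=3$ |
|---|---|---|
| $\beta=0$ | $n^{-1}$ | $n^{-1}$ |
| $\beta=1/2$ | $n^{-4/5}$ | $n^{-1}$ |
| $\beta=2$ | $(n^{-2}\ln n)^{1/4}$ | $(n^{-3}\ln n)^{2/9}$ |
| $\beta=d+1$ | $(n^{-2}\ln n)^{1/5}$ | $(n^{-3}\ln n)^{2/13}$ |

For comparison, take a planar convex body with smooth, positively curved boundary and $\beta=2$. The bound of [7], which needs the blur but no smoothness of the intensity, is $\{\varepsilon^2\ln(1/\varepsilon)\}^{2/15}$. For a Lipschitz intensity, Theorem 1 with $\gamma=2$ gives the exponent $1/4$ without knowledge of the blur. As $\gamma$ and $s$ grow, (1) approaches the parametric rate $\varepsilon$ for every fixed $\beta\ge1/2$.

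## 5. Discussion

Under a blur of finite order, edges can be detected and enclosed at the optimal rate without identifying the blur. Several cases remain outside the theory. These are point-spread functions whose transform decays exponentially or vanishes at arbitrarily high frequencies, such as the Gaussian or the uniform disc, and edges with corners, junctions or vanishing height. For pixel data with $\kappa<d$, we do not claim that the width $1/n$ is optimal. Finally, the tuning constants come from the proofs and will be conservative, and we have not studied the procedure numerically.

## 6. Proofs

### 6.1. Notation and preliminaries

Constants $c,C$, and those in $O(\cdot)$ and $\asymp$, depend only on the quantities listed in Theorem 1, on auxiliary exponents, and on $L,C_0,C_*$ once these have been fixed. Dependence on $N_*$ and $\Lambda$ is displayed. Throughout, $\varepsilon$ is sufficiently small. Put

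$$
\theta=\min(1,r-1),\qquad \nu=\nabla\Phi/|\nabla\Phi|\ \text{ on }\Gamma,\qquad V_i(b,x)=\langle Af,\chi^{(i)}_{b,x}\rangle.
$$

We use one result on pseudo-differential operators [10, Theorem 18.1.13]. If $a$ satisfies (7) for $N=0$, then $\mathrm{Op}(a)$ is bounded from $L^2$ to the Sobolev space $H^\beta$, with norm controlled by finitely many $M_j$. By duality $\|Ag\|_2\le C(A)\|g\|_{H^{-\beta}}$. Applying the result with order zero gives $\|Af\|_2\le C$ uniformly.

By the implicit function theorem, in a ball of fixed radius around any $y\in\Gamma$, the set $\{\Phi=0\}$ is the graph of a function with bounded $C^\gamma$ norm. This holds over any hyperplane whose unit normal $e$ satisfies $|e\cdot\nu(y)|\ge d^{-1/2}$.

If $H$ has bounded $C^\gamma$ norm on $[-1,1]^{d-1}$ and $w\le1$, then

$$
\sup_{[-w,w]^{d-1}}|\nabla H|\le C\Big(w^{-1}\sup_{[-w,w]^{d-1}}|H|+w^{\gamma-1}\Big). \tag{9}
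$$

To see this, subtract the Taylor polynomial at $0$ and use the equivalence of norms on polynomials of bounded degree.

Finally, the substitution $b=\delta^x$ in (8) gives

$$
\frac{\mathcal E_\beta(\delta)}{\delta}=\delta^{(d-1)/\gamma}\ln(1/\delta)\int_{1/r}^1\delta^{1-x+2\beta x}\,dx.
$$

This function is increasing on $(0,e^{-\gamma})$, tends to zero as $\delta\to0$, and is at least $c\,\delta^{d+2B}$. Hence $\delta_\varepsilon=\delta_\varepsilon(\beta)$ is well defined, and

$$
\varepsilon^2\le\delta_\varepsilon\le\varepsilon^{1/(d+1+2B)},\qquad \frac{\mathcal E_\beta(\delta)}{\mathcal E_\beta(\delta')}\le\frac{\delta}{\delta'}\quad(\delta\le\delta'<e^{-\gamma}). \tag{10}
$$

In particular, $\delta_\varepsilon=o(w_0^\gamma)$. By Assumption 1, $\zeta\le\varepsilon^{1/d}=b_0^{B+s+2}$.

### 6.2. Expansion across scales

A *probe family* is a set of functions whose Fourier transforms are supported in $\{1/4\le|\xi|\le4\}$ and are bounded in every $C^k$. In Lemmas 1 and 2, $\chi$ ranges over a probe family.

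**Lemma 1.** *For $x\in\mathbb R^d$ and $b\le1/4$,*

$$
\langle Af,\chi_{b,x}\rangle=b^\beta\int f(x+bv)\,k_b(v)\,dv, \tag{11}
$$

*where, for all $N,p\ge0$,*

$$
k_b(v)=\sum_{l<N}b^lk^{(l)}(v)+O\{b^N(1+|v|)^{-p}\}.
$$

*The functions $k^{(l)}$ do not depend on $b$, are uniformly bounded in Schwartz space, and have all moments equal to zero. Moreover, $\mathcal Fk^{(0)}=a_0(x,\cdot)\mathcal F\chi$.*

*Proof.* By (4), identity (11) holds with

$$
k_b(v)=(2\pi)^{-d}\int b^{-\beta}a(x+bv,\xi/b)\,\mathcal F\chi(\xi)\,e^{\mathrm iv\cdot\xi}\,d\xi.
$$

On the spectrum of $\chi$ we have $|\xi/b|\ge1$. By (7) and homogeneity,

$$
b^{-\beta}a(u,\xi/b)=\sum_{j<N}b^ja_j(u,\xi)+O(b^N),
$$

and the same bound holds for all $\xi$-derivatives of the remainder. Expand $a_j(x+bv,\xi)$ in its first argument to order $N-j$. Repeated integration by parts in $\xi$ shows that all remainders contribute $O\{b^N(1+|v|)^{-p}\}$. What is left is the stated sum, with

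$$
k^{(l)}(v)=\sum_{j+|\mu|=l}\frac{v^\mu}{\mu!}\,\mathcal F^{-1}\{\partial_u^\mu a_j(x,\cdot)\mathcal F\chi\}(v).
$$

Its spectrum avoids the origin, so its moments vanish. ∎

**Lemma 2.** *There is $b_1>0$ such that the following holds.*

(a) *$|\langle Af,\chi_{b,x}\rangle|\le Cb^\beta$ for all $x\in\mathbb R^d$ and $b\le1/4$.*

(b) *If $b\le b_1$, $x\in I^+$ and $\operatorname{dist}(x,\Gamma)\ge b^{1/2}$, then $|\langle Af,\chi_{b,x}\rangle|\le Cb^{\beta+s}$.*

(c) *If $b\le b_1$ and $y\in\Gamma$, then*

$$
\langle Af,\chi_{b,y}\rangle=\sum_{k<K}c_k(y,\chi)\,b^{\beta+k}+O(b^{\beta+r-1}), \tag{12}
$$

*with bounded coefficients which do not depend on $b$. With $\nu=\nu(y)$,*

$$
c_0(y,\chi)=\frac{\mathrm i\,\tau(y)}{2\pi}\int_{\mathbb R}a_0(y,\lambda\nu)\,\mathcal F\chi(\lambda\nu)\,\frac{d\lambda}{\lambda}. \tag{13}
$$

*Proof.* Part (a) is Lemma 1 with $N=0$.

In (b), $f$ agrees with $m$ or with $m+\tau$ on the ball of radius $b^{1/2}$ about $x$. Replacing $f$ by that function changes the integral in (11) by $O(b^p)$ for every $p$. Replacing it further by its Taylor polynomial costs $O(b^s)$. This polynomial is annihilated by every $k^{(l)}$, so Lemma 1 with $N\ge s$ gives the claim.

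For (c), choose orthonormal coordinates $(u',u_d)$ centred at $y$ with last axis $\nu$. In a ball of fixed radius, $\{\Phi>0\}=\{u_d>\phi(u')\}$, where $\phi(0)=0$ and $\nabla\phi(0)=0$. Extend $\phi$ to $\mathbb R^{d-1}$ with bounded $C^\gamma$ norm. Using this description on all of $\mathbb R^d$ changes the integral in (11) by $O(b^p)$ for every $p$.

Next, replace $m$ and $\tau$ by their Taylor polynomials, and $k_b$ by its expansion with $N\ge s$, at a cost $O(b^s)$. The terms from $m$ vanish. There remains a finite sum of terms $b^lX_g(b)$, with integers $l\ge0$ and uniformly Schwartz functions $g$ not depending on $b$, where

$$
X_g(b)=\int G\{v',\phi(bv')/b\}\,dv',\qquad G(v',t)=\int_t^\infty g(v',v_d)\,dv_d.
$$

The only term with $l=0$ has $g=\tau(y)k^{(0)}$.

The function $G$ and all its $t$-derivatives are $O\{(1+|v'|)^{-p}\}$ for every $p$, uniformly in $t$. Replacing $\phi$ by its Taylor polynomial therefore changes $X_g(b)$ by $O(b^{\gamma-1})$. After this replacement, $\phi(bv')/b$ is a polynomial in $(b,v')$ which vanishes at $b=0$. The integral is then a smooth function of $b\in[0,1]$ with bounded derivatives. Expanding it in $b$ gives (12), because $\min(s,\gamma-1)=r-1\le K$.

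The leading coefficient is $\tau(y)\int_{v\cdot\nu>0}k^{(0)}(v)\,dv$. The marginal of $k^{(0)}$ in direction $\nu$ has Fourier transform $\lambda\mapsto a_0(y,\lambda\nu)\mathcal F\chi(\lambda\nu)$. Integrating the marginal over $(0,\infty)$ gives (13). ∎

The next lemma is the key step. If $x\in I^+$ is within $b_1$ of $\Gamma$ and $y$ is a nearest point of $\Gamma$, then $x=y+h\nu(y)$ with $|h|=\operatorname{dist}(x,\Gamma)$. After decreasing $b_1$, the number $h$ has the sign of $\Phi(x)$, and $|h|\asymp|\Phi(x)|$.

**Lemma 3.** *In this situation, for $|h|\le b\le b_1$,*

$$
V_i(b,x)=\sum_{k<K}c_k(y,\chi^{(i)})\,b^{\beta+k}+\omega_i(y)\,h\,b^{\beta-1}+O\big\{b^{\beta-1}(b^r+|h|b^\theta+h^2/b)\big\}. \tag{14}
$$

*The function $\omega_i$ is bounded and $\theta$-Hölder on $\Gamma$. For each $c>0$ there is $c'>0$ such that $|\nu_i(y)|\ge c$ implies $|\omega_i(y)|\ge c'$ and $|c_0(y,\chi^{(i)})|\ge c'$.*

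*Proof.* Write $\chi=\chi^{(i)}$. Taylor's formula gives

$$
\chi_{b,x}=\chi_{b,y}-(h/b)(\partial_\nu\chi)_{b,y}+(h/b)^2\tilde\chi_{b,y},\qquad \tilde\chi(v)=\int_0^1(1-t)\,\partial_\nu^2\chi(v-th\nu/b)\,dt.
$$

Since $|h/b|\le1$, the functions $\partial_\nu\chi$ and $\tilde\chi$ lie in a fixed probe family. Apply (12) to the first term and Lemma 2(a) to the third. For the second, use (12) in the form $b^\beta\{c_0+O(b^\theta)\}$. This gives (14) with

$$
\omega_i(y)=-c_0(y,\partial_\nu\chi)=\frac{\tau(y)}{2\pi}\int_{\mathbb R}a_0(y,\lambda\nu)\,\rho_1(|\lambda|)\,\rho_2(\lambda\nu_i)\,d\lambda.
$$

The integral is smooth in $(y,\nu)$, and $\tau$ and $\nu$ are $\theta$-Hölder on $\Gamma$.

The integrands here and in (13) vanish unless $\lambda\nu_i>0$. On that half-line, $a_0(y,\lambda\nu)=|\lambda|^{-\beta}a_0(y,\pm\nu)$ with a fixed sign, so no cancellation occurs. The lower bounds follow from $|a_0(y,\pm\nu)|\ge1/M_0$ and $|\tau(y)|\ge1/M$. ∎

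### 6.3. Discretization

**Lemma 4.** *If $g\in L^2$ has spectrum in $\{|\xi|\le n\}$, then $\|\Pi g\|_2\le C\|g\|_2$. If $g=\chi^{(i)}_{b,x}$ with $x\in I^+$ and $2/n\le b\le1/4$, then for every $p$,*

$$
|\langle Af,\Pi g-g\rangle|\le C(n^{-1-\beta}b^{-1}+b^p).
$$

*Proof.* For finite $n$, the sampling theorem gives $\|\Pi_0g\|_2=\|g^\sharp\|_2\le C\|g\|_2$. If $g=\chi^{(i)}_{b,x}$, then $g^\sharp=\chi^\sharp_{b,x}$ with $\chi^\sharp$ in a fixed probe family. Hence the part of $\Pi_0g$ outside $[0,1]^d$ has $L^2$ norm $O(b^p)$. The same is true for $n=\infty$. As $\|Af\|_2\le C$, it remains to bound $\langle Af,e\rangle$ for $e=\Pi_0g-g$ and $n<\infty$.

By Poisson summation, $\mathcal F\Pi_0g(\xi)$ is the product of $\prod_j\sin\{\xi_j/(2n)\}/\{\xi_j/(2n)\}$ and a sum of the translates $\pm\mathcal Fg^\sharp(\xi+2\pi nl)$, $l\in\mathbb Z^d$. For $|\xi|\le5n$ only the term $l=0$ contributes, so $\mathcal Fe$ vanishes there. Both $g$ and $\Pi_0g$ have total variation $O(1/b)$, so

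$$
\|e(\cdot+u)-e\|_1\le C|u|/b.
$$

Take a Littlewood–Paley function $\varphi$ with spectrum in $\{1/2\le|\xi|\le2\}$ and $\sum_{j\in\mathbb Z}\mathcal F\varphi(2^{-j}\xi)=1$ for $\xi\ne0$. Take a probe $\tilde\varphi$ with $\mathcal F\tilde\varphi=1$ on this annulus. Then, in $L^2$,

$$
e=\sum_{2^j\ge n}e*\varphi_{2^{-j},0}*\tilde\varphi_{2^{-j},0}.
$$

Since $\int\varphi=0$, we have $\|e*\varphi_{2^{-j},0}\|_1\le C2^{-j}/b$. Lemma 2(a), applied to $\tilde\varphi$, now gives

$$
|\langle Af,e\rangle|\le C\sum_{2^j\ge n}2^{-j(1+\beta)}/b\le Cn^{-1-\beta}/b.\qquad ∎
$$

### 6.4. The pilot step and the test statistics

Let $\Omega$ be the event that $|W(\Pi g)|\le q\|\Pi g\|_2$ for all $g\in\mathcal T$. A union bound over real and imaginary parts gives $\Pr(\Omega)\ge1-4|\mathcal T|e^{-q^2/2}=1-\alpha$. Until the end of Section 6.5 we work on $\Omega$.

**Lemma 5.** *If $\Gamma\cap I\ne\emptyset$, then $|\hat\beta-\beta|\le C/\ln(1/\varepsilon)$, and*

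$$
\{x\in\mathcal Z:\operatorname{dist}(x,\Gamma)\le\sqrt d\,\zeta\}\subset\hat\Gamma_0\subset\{x:\operatorname{dist}(x,\Gamma)\le b_0^{1/2}\}.
$$

*If $\Gamma=\emptyset$, then $\hat\beta\ge\beta+s-C/\ln(1/\varepsilon)$.*

*Proof.* By Lemma 4 and the choice of $b_0$, for $x\in\mathcal Z$,

$$
|Y(\Pi\chi^{(i)}_{b_0,x})-V_i(b_0,x)|\le C\big(\varepsilon qb_0^{-d/2}+\varepsilon^{1/d}b_0^{-1}+b_0^{B+s+1}\big)=o(b_0^{B+s}).
$$

By Lemma 2, $U(x)\le Cb_0^\beta$ everywhere, and $U(x)\le Cb_0^{\beta+s}$ if $\operatorname{dist}(x,\Gamma)\ge b_0^{1/2}$.

If $\operatorname{dist}(x,\Gamma)\le\sqrt d\,\zeta$, apply Lemma 3 with a coordinate $i$ for which $|\nu_i(y)|\ge d^{-1/2}$. Since $\zeta=o(b_0)$, the term with $k=0$ dominates, and $U(x)\ge cb_0^\beta$.

Thus $U^*\asymp b_0^\beta$ in the first case, and $U^*\le Cb_0^{\beta+s}$ in the second. The claims follow because $\ln(1/b_0)\asymp\ln(1/\varepsilon)$. ∎

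Now fix a candidate and a pair $(w,Q)$, and write $\delta=w^\gamma$. For a function $G(b,t)$ define the positive linear functional

$$
\operatorname{Av}G=\sum_{b\in S_w}\frac{b^{\beta+\beta'-1}}{J}\,\frac1{|Q|}\int_QG(b,t)\,dt.
$$

By (6),

$$
\langle Af,\Psi_{w,Q,j}\rangle=\operatorname{Av}\big\{b^{1-\beta}\,T^j\mathsf R_{\beta'}V_i(b,p(t))\big\}. \tag{15}
$$

As $\delta\le w_0^\gamma\to0$, we may assume that $\delta^{1/r}\ge4\Lambda\delta$, that $2^{2K}\delta^{1/r}\le b_1$, and that $p(t)\in I^+$ on $[-2w_0,2w_0]^{d-1}$.

**Lemma 6.** *Suppose that $|\beta'-\beta|\le2C_0/\ln(1/\varepsilon)$, and let $\Psi=\Psi_{w,Q,j}$. Then $\operatorname{Av}1\asymp1$ and $|\langle Af,\Pi\Psi-\Psi\rangle|\le C\delta$. If $\delta\ge\delta_\varepsilon$, then also*

$$
\varepsilon q\|\Pi\Psi\|_2\le C(N_*,\Lambda)\,\delta\,(\delta_\varepsilon/\delta)^{1/2}.
$$

*Proof.* For $\varepsilon^2\le b\le1$ we have $b^{\beta'}\asymp b^\beta$, which gives the first claim. Every $b\in S_w$ satisfies $b\ge2/n$ and $b^r\le\delta$. Lemma 4 with $p=B+r$ therefore bounds the discretization error by

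$$
C\operatorname{Av}\{n^{-1}(nb)^{-\beta}+b^r\}\le C\delta.
$$

For the last claim, let $G_b=|Q|^{-1}\int_Q\chi^{(i)}_{b,p(t)}\,dt$. Then $\|G_b\|_1\le C$. Since $p$ is a graph over the coordinates $t$,

$$
\|G_b\|_\infty\le\frac{C}{|Q|\,b^d}\int_{\mathbb R^{d-1}}(1+|t|/b)^{-d}\,dt\le\frac{C}{|Q|\,b}.
$$

Hence $\|G_b\|_2^2\le C/(|Q|b)$. Each frequency lies in the spectrum of at most two of the $G_b$ with $b$ dyadic. Expanding $T^j\mathsf R_{\beta'}$ in powers of $T$, we obtain

$$
\|\Psi\|_2^2\le\frac{C}{J^2}\sum_{b\in S_w}\frac{b^{2\beta'}}{|Q|\,b}=\frac{C}{J|Q|}.
$$

Moreover,

$$
J\ge c\int_{\Lambda\delta}^{\delta^{1/r}}b^{2\beta-2}\,db\ge c(\Lambda)\int_\delta^{\delta^{1/r}}b^{2\beta-2}\,db.
$$

As $|Q|=(2w/N_*)^{d-1}$, it follows that $\|\Pi\Psi\|_2^2\le C(N_*,\Lambda)\,\delta^2/\mathcal E_\beta(\delta)$. Finally, $\varepsilon^2q^2\le C\mathcal E_\beta(\delta_\varepsilon)$, and (10) applies. ∎

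### 6.5. Coverage and width: Proof of Theorem 1

The tuning constants are fixed in the order $L,C_0,C_*,N_*,\Lambda$.

**Coverage.** Let $y\in\Gamma\cap I$, and let $z$ be a grid point whose cell contains $y$. Choose $i$ with $|\nu_i(y)|\ge d^{-1/2}$. Near $y$, the edge is $\{y+(t,\phi(t))\}$, where $\phi(0)=0$ and $\phi$ has bounded $C^\gamma$ norm. Fix $L$ larger than all possible Taylor coefficients of such $\phi$.

Let $P$ be the Taylor polynomial of $\phi$, with coefficients rounded towards zero in $\zeta\mathbb Z$. Let $\beta'$ be $\beta$ rounded down in $\zeta\mathbb Z$. Then

$$
|p(t)-y-(t,\phi(t))|\le C(|t|^\gamma+\zeta),\qquad t\in[-2w_0,2w_0]^{d-1}. \tag{16}
$$

By Lemma 5, this candidate passes (T1) and (T2) if $C_0$ is large enough. We fix such a $C_0$, larger than the constant in Lemma 5.

Consider a triple $(w,Q,j)$ in (T3). By (16), the signed distance of $p(t)$ from $\Gamma$ satisfies $|h|\le C_1\delta$ on $Q$. If $\Lambda\ge C_1$, then (14) applies at every scale that occurs. Since $|\beta'-\beta|\le\zeta$, we have $\varpi_{\beta'}(\beta+k)=O(\zeta)$ for $k<K$. Hence, for $b\in S_w$ and $t\in Q$,

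$$
b^{1-\beta}\,|T^j\mathsf R_{\beta'}V_i(b,p(t))|\le C(\zeta+|h|+b^r)\le C\delta.
$$

By (15) and Lemma 6, $|\langle Af,\Pi\Psi_{w,Q,j}\rangle|\le C_*\delta$, with a constant $C_*$ which does not depend on $N_*$ or on $\Lambda\ge\max(C_1,2)$. This fixes $C_*$. On $\Omega$ the candidate passes (T3), so $y\in\hat{\mathcal C}$. This proves part 1.

**Width.** Let $\Gamma\cap I\ne\emptyset$, and let $(z,i,P,\beta')$ be any accepted candidate. By (T1) and Lemma 5, $|\beta'-\beta|\le2C_0/\ln(1/\varepsilon)$, so Lemma 6 applies. By (T2) and Lemma 5,

$$
\operatorname{dist}(p(t),\Gamma)\le Cw_0^\gamma\qquad\text{on }[-2w_0,2w_0]^{d-1}. \tag{17}
$$

Write $p(t)=y(t)+h(t)\nu(y(t))$, with $y(t)$ a nearest point of $\Gamma$. Put

$$
H=\Phi\circ p,\qquad H^*(w)=\sup_{[-w,w]^{d-1}}|H|.
$$

The function $H$ has bounded $C^\gamma$ norm on $[-1,1]^{d-1}$. On $[-2w_0,2w_0]^{d-1}$ it has the sign of $h$, and $|H|\asymp|h|$.

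*Step 1: the probe direction is transversal to the edge.* By (9) and (17), $|\nabla H(0)|\le Cw_0^{\gamma-1}\to0$. The components of $\nabla H(0)$ are $\partial_l\Phi(z)+\partial_i\Phi(z)\partial_lP(0)$ for $l\ne i$. Since $|\nabla\Phi(z)|\ge1/(2M)$ and $\nabla P(0)$ is bounded, we get $|\partial_i\Phi(z)|\ge c$. Thus $|\nu_i(y(0))|\ge c$. With $\omega=\omega_i(y(0))$, Lemma 3 gives

$$
|\omega|\ge c,\qquad \omega_i(y(t))=\omega+O(w_0^\theta)\quad\text{on }[-w_0,w_0]^{d-1}. \tag{18}
$$

*Step 2: descent through the scales.* Let $D\ge1$ and $C_3\ge1$ be large constants, chosen below. Let $w_1$ be the smallest dyadic number with $w_1^\gamma\ge\max(C_3\delta_\varepsilon,\zeta)$. By (10), $w_1\le w_0$. We claim that

$$
H^*(w)\le Dw^\gamma\qquad\text{for all dyadic }w\in[w_1,2w_0]. \tag{19}
$$

For $w=2w_0$ this follows from (17) if $D$ is large. Suppose that it holds for $2w$ but fails for $w$, and put $\delta=w^\gamma$.

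By (9), $|\nabla H|\le CDw^{\gamma-1}$ on $[-2w,2w]^{d-1}$. We can therefore fix $N_*$, independently of $D$, so that $H$ oscillates by at most $D\delta/2$ on each cube $Q$. Take a cube containing a point where $|H|>D\delta$. On this cube, $h$ has constant sign and

$$
cD\delta\le|h(t)|\le C_2D\delta. \tag{20}
$$

Set $\Lambda=\max(2,C_1,C_2D,D^2)$. For $b\in S_w$ and $t\in Q$ we then have $|h(t)|\le b$ and $h(t)^2/b\le C\delta$. For small $\varepsilon$ we also have $|h(t)|(b^\theta+w_0^\theta)\le\delta$.

Apply the filter $\mathsf R_\beta\mathsf R_{\beta'}$ to (14), where $\beta$ is the true order. Its first factor annihilates the sum over $k$ exactly. With (18) we obtain

$$
b^{1-\beta}\,\mathsf R_\beta\mathsf R_{\beta'}V_i(b,p(t))=\varpi_\beta(\beta-1)\,\varpi_{\beta'}(\beta-1)\,\omega\,h(t)+O(\delta), \tag{21}
$$

where the implied constant does not depend on $D$. Both factors $\varpi$ are bounded away from zero, because $\beta'\ge\beta-1/2$.

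Write $\mathsf R_\beta=\sum_{j=0}^K\lambda_jT^j$, with bounded coefficients $\lambda_j$. Apply $\operatorname{Av}$ to (21), and use (15), (20) and the constant sign of $h$. This gives

$$
\Big|\sum_{j=0}^K\lambda_j\langle Af,\Psi_{w,Q,j}\rangle\Big|\ge(cD-C)\,\delta. \tag{22}
$$

On the other hand, the candidate passes (T3). On $\Omega$, Lemma 6 and $\delta\ge C_3\delta_\varepsilon$ yield

$$
|\langle Af,\Psi_{w,Q,j}\rangle|\le(C_*+C)\delta+2\varepsilon q\|\Pi\Psi_{w,Q,j}\|_2\le\big\{C_*+C+C(N_*,\Lambda)C_3^{-1/2}\big\}\delta.
$$

If $C_3\ge C(N_*,\Lambda)^2$, the left side of (22) is thus at most $C'\delta$, with $C'$ independent of $D$. We choose $D$ with $cD-C>C'$, then $\Lambda$ as above, then $C_3$, and finally $\varepsilon_0$. Now (22) is a contradiction, which proves (19).

Taking $w=w_1$ in (19) and using $\delta_\varepsilon\ge\varepsilon^2$, we find

$$
\operatorname{dist}(z,\Gamma)\le C|H(0)|\le CDw_1^\gamma\le C''\max(\delta_\varepsilon,1/n).
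$$

The cell of $z$ has diameter $\sqrt d\,\zeta$, so part 2 follows.

**No edge.** Under the conditions of part 3, with $C$ large enough, Lemma 5 gives $\hat\beta>B+C_0/\ln(1/\varepsilon)$. No candidate then passes (T1). ∎

### 6.6. Lower bound: Proof of Theorem 2

Constants may now depend on $A$, except those bounding Hölder norms. Move the origin to the centre of $I$ and write $x=(x',x_d)$. Fix a smooth $\tau$ which equals one on the observation window and is supported in the interior of the cube of Assumption 2. Let $\psi_0\ge0$ be smooth, with compact support in $(0,1)^{d-1}$ and maximum one. For small $\delta$ put

$$
w=\delta^{1/\gamma},\qquad b=\delta^{1/r},\qquad g(x)=\mathbf 1\{|x_d|<\delta\psi_0(x'/w)\}.
$$

Fix an integer $N\ge\max(B,1)$.

**Lemma 7.** *If $|\mathcal FG(\xi)|\le C\min(1,b|\xi|)^N|\mathcal Fg(\xi)|$, then $\|AG\|_2^2\le C\mathcal E_\beta(\delta)$. The same holds with $g$ replaced by $\mathbf 1\{-\delta\psi_0(x'/w)<x_d\le0\}$.*

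*Proof.* Since $N\ge\beta$,

$$
(1+|\xi|)^{-2\beta}\min(1,b|\xi|)^{2N}\le\max(|\xi_d|,1/b)^{-2\beta}.
$$

For either choice of $g$, Plancherel's identity in $x'$ gives

$$
\int|\mathcal Fg(\xi',\lambda)|^2\,d\xi'\le Cw^{d-1}\min(\delta,1/|\lambda|)^2.
$$

Splitting the integral over $\lambda$ at $1/b$ and $1/\delta$, we find

$$
\|G\|_{H^{-\beta}}^2\le Cw^{d-1}\Big(\delta^2b^{2\beta-1}+\delta^2\int_\delta^bt^{2\beta-2}\,dt+\delta^{1+2\beta}\Big).
$$

As $b\ge2\delta$, the outer two terms are bounded by a multiple of the middle one. The mapping property in Section 6.1 completes the proof. ∎

We construct alternatives whose differences satisfy this condition. Define the Thue–Morse signs $t_l\in\{-1,1\}$ by

$$
\sum_{l<2^N}t_lX^l=\prod_{k<N}(1-X^{2^k}),
$$

and put $\psi=\sum_lt_l\psi_0(\cdot-le_1)$. Choose $R\asymp w^{-(d-1)}$ points $x_j'$ such that the functions $\psi_j(x')=\delta\psi\{(x'-x_j')/w\}$, $1\le j\le R$, have disjoint supports in the base of $I$. Let

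$$
\phi_0=\sum_{j=1}^R\psi_j,\qquad \phi_j=\phi_0-2\psi_j,\qquad f_j^0=\tau\mathbf 1\{x_d>\phi_j(x')\}.
$$

The derivatives of $\phi_j$ of order $k$ are $O(w^{\gamma-k})$, so its $C^\gamma$ norm is bounded. With $\Phi_j=\sin\{x_d-\phi_j(x')\}$, we see that $f_j^0\in\mathcal G(\gamma,s)$ for large $M$.

Almost everywhere, the difference $g_j=f_j^0-f_0^0$ equals

$$
\operatorname{sign}(\psi_j)\,\mathbf 1\{|x_d|<|\psi_j|\}=\sum_lt_l\,g(\cdot-(x_j',0)-lwe_1).
$$

Therefore

$$
|\mathcal Fg_j(\xi)|=|\mathcal Fg(\xi)|\prod_{k<N}|1-e^{-\mathrm i2^kw\xi_1}|\le C\min(1,w|\xi|)^N|\mathcal Fg(\xi)|. \tag{23}
$$

*Case $\gamma\le s+1$.* Here $b=w$. We take $f_j=f_j^0$, and Lemma 7 applies to $f_j-f_0$ by (23).

*Case $\gamma>s+1$.* Here $\delta=b^{s+1}$ and $b\le w$. As in the univariate problem [6, 15], we let the background hide the low frequencies of the perturbation. Take a real $\rho_3\in C_c^\infty(\mathbb R)$ with $\mathcal F\rho_3(\lambda)=1+O(|\lambda|^N)$. Let $m_j$ be the convolution of $g_j$ with $b^{-1}\rho_3(\cdot/b)$ in the last variable, that is,

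$$
m_j(x)=\frac{\psi_j(x')}{b}\int_{-1}^1\rho_3\Big\{\frac{x_d-t\psi_j(x')}{b}\Big\}\,dt. \tag{24}
$$

The derivatives of $\psi_j$ of order $k$ are $O(\delta b^{-k})$, and $\delta\le b$. Those of $m_j$ are thus $O(\delta b^{-1-k})=O(b^{s-k})$, so that $m_j$ has bounded $C^s$ norm. We take $f_0=f_0^0$ and $f_j=f_j^0-m_j$, which lie in $\mathcal G(\gamma,s)$ for large $M$. Then

$$
\mathcal F(f_j-f_0)(\xi)=\{1-\mathcal F\rho_3(b\xi_d)\}\,\mathcal Fg_j(\xi),
$$

and Lemma 7 applies again.

In both cases $\|A(f_j-f_0)\|_2^2\le C\mathcal E_\beta(\delta)$. Put $\delta=c_1\delta_\varepsilon$ with $c_1\le1$. By (10), we have $\mathcal E_\beta(\delta)\le c_1\varepsilon^2\ln(1/\varepsilon)$ and $\ln R\ge c\ln(1/\varepsilon)$, with $c$ independent of $c_1$. For small $c_1$, the laws $\mathsf P_j$ of the data under $f_j$ therefore satisfy

$$
\mathsf E_0(d\mathsf P_j/d\mathsf P_0)^2\le\exp\{\|A(f_j-f_0)\|_2^2/\varepsilon^2\}\le R^{1/2}.
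$$

For $j\ne k$, the edges $\Gamma_j$ and $\Gamma_k$ differ vertically by $2\delta$ at some point of $\Gamma_j\cap I$, and their slopes tend to zero. That point is at distance at least $\delta$ from $\Gamma_k$. Hence, for any estimator, the events $E_j=\{\ell(\tilde{\mathcal C},\Gamma_j)<\delta/2\}$ are disjoint. Two applications of the Cauchy–Schwarz inequality give

$$
\frac1R\sum_{j=1}^R\mathsf P_j(E_j)\le R^{-3/4}\sum_{j=1}^R\mathsf P_0(E_j)^{1/2}\le R^{-1/4}\to0.\qquad ∎
$$

### 6.7. Limits of adaptation: Proof of Theorem 3

We keep the notation of Section 6.6. If two blurred images are within $\varepsilon$ in $L^2$, the corresponding laws have total variation distance less than $1/2$. Suppose that, in addition, one edge has a point in $I$ at distance at least $\delta$ from the other edge. Then every estimator has loss at least $\delta/2$, with probability at least $1/4$, under one of the two laws.

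For part 1, let $f=\tau\mathbf 1\{x_d>0\}$ and $f'=f(\cdot-\delta e_d)$. Take an even real $\rho_4\in C_c^\infty(\mathbb R^d)$ which equals one on the unit ball, and put

$$
a(\xi)=(1+|\xi|^2)^{-\beta/2},\qquad a'(\xi)=a(\xi)\exp\{-\mathrm i\delta\xi_d\,\rho_4(\delta\xi)\}.
$$

The derivatives of the exponential of order $k\ge1$ are $O(\delta^k)$ and are supported in $\{|\xi|\le C/\delta\}$. So both symbols define operators in $\mathcal A_\beta^0$, with bounds independent of $\delta$.

By (4), $\mathcal F(A'f')(\xi)=a'(-\xi)e^{-\mathrm i\delta\xi_d}\mathcal Ff(\xi)$, which equals $\mathcal F(Af)(\xi)$ for $|\xi|\le1/\delta$. Since $\|f(\cdot+u)-f\|_2^2\le C|u|$, we obtain

$$
\|A'f'-Af\|_2^2\le C\delta^{2\beta}\int_{|\xi|>1/\delta}|\mathcal Ff|^2\le C\delta^{2\beta+1}.
$$

Now take $\delta=c\,\varepsilon^{2/(2\beta+1)}$.

For part 2, let $g=\mathbf 1\{-\delta\psi_0(x'/w)<x_d\le0\}$, and let $\bar g$ be its convolution with $b^{-1}\rho_3(\cdot/b)$ in the last variable. As for (24), $\bar g$ has bounded $C^s$ norm. Hence

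$$
f=\tau\mathbf 1\{x_d>0\}+\bar g\in\mathcal G(\gamma_1,s),\qquad f'=\tau\mathbf 1\{x_d>-\delta\psi_0(x'/w)\}\in\mathcal G(\gamma,s_1).
$$

Their difference is $g-\bar g$, so Lemma 7 gives $\|A(f'-f)\|_2^2\le C\mathcal E_\beta(\delta)\le C\delta^\kappa$. Now take $\delta=c\,\varepsilon^{2/\kappa}$. ∎
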